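\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dist}{\textnormal{\textsf{dist}}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A Short Proof of the $\tilde\Omega\big(\sqrt{\log |T|}\big)$ Lower Bound\\ for Steiner Point Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner point removal (SPR) problem asks for a minor of a weighted graph $G$ whose vertex set is a given set $T$ of terminals and whose distances approximate those of $G$. Chen and Tan showed that stretch $\Omega(\sqrt{\log |T|/\log\log |T|})$ is sometimes unavoidable. Chandrasekaran, Chekuri, Chen and Zhu recently used expanders to raise this to $\Omega(\sqrt{\log |T|})$.

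We derive the theorem of Chen and Tan from Tur\'an's theorem and the fact that $k$ edges on $k$ vertices contain a cycle. The proof needs no random walks, path counting or expanders. A short supplement recovers the $\Omega(\sqrt{\log |T|})$ bound, also without these tools.
\end{abstract}

\section{Introduction}

An instance of the Steiner point removal (SPR) problem consists of an undirected edge-weighted graph $G$ and a set $T\subseteq V(G)$ of \emph{terminals}. An \emph{SPR solution} is a minor $H$ of $G$ on vertex set $T$, with edge weights of its own, in which no two terminals are closer than they are in $G$. Its \emph{stretch} is the least $\alpha$ such that
\[
\dist_G(t,t')\le \dist_H(t,t')\le \alpha\cdot\dist_G(t,t')\qquad\text{for all } t,t'\in T.
\]

Gupta \cite{Gup01} introduced the problem and obtained stretch $8$ on trees, which is optimal \cite{CXKR06}. For general graphs, the $O(\log^5|T|)$ bound of Kamma, Krauthgamer and Nguyen \cite{KKN15} was lowered to $O(\log^2|T|)$ by Cheung \cite{Che18} and to $O(\log|T|)$ by Filtser \cite{Fil18}. Constant stretch is possible on every family of graphs that excludes a fixed minor \cite{CCLMST24}.

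Two proofs of a superconstant lower bound are known to us. Both attach a long pendant edge to every vertex of a cubic graph of high girth, and both find a badly stretched path by averaging over all paths of a given length. Chen and Tan \cite{CT24} cut a non-backtracking random walk into blocks, show that the blocks are uniformly distributed, and bound a covering number of the walk through those of its blocks. Chandrasekaran, Chekuri, Chen and Zhu \cite{CCCZ26}, who obtain the stronger bound $\Omega(\sqrt{\log|T|})$, start from a high-girth expander. They analyze the contracted clusters, use expansion to find many edges between clusters, and double count the paths through these edges. We give a simpler proof of the following theorem.

\begin{theorem}[Chen and Tan \cite{CT24}]
\label{thm: main}
For every sufficiently large integer $k$, there is an instance $(G,T)$ with $|T|=k$ all of whose SPR solutions have stretch $\Omega(\sqrt{\log k/\log\log k})$.
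\end{theorem}

The idea is to make the high-girth graph denser, with degree about $\log^2 k$ in place of $3$. Tur\'an's theorem then supplies $k$ edges, no two of which lie on the path represented by one short edge of $H$. These $k$ edges contain a cycle, and \emph{every} arc of the right length on this cycle is badly stretched.

The proof is complete at the end of Section~\ref{sec: proof}, and Tur\'an's theorem is the only result it quotes. Section~\ref{sec: sharp} is a supplement, in which the same cycle argument gives the bound of \cite{CCCZ26}.

\section{Preliminaries}

Logarithms are binary and graphs are simple. The length of a walk is the total weight of its edges, counted with multiplicity. We write $\dist_G$ for the shortest-path distance in $G$, and the \emph{girth} of $G$ is the length of its shortest cycle.

We use Tur\'an's theorem \cite{Tur41} in the following standard form: \emph{a graph with $m$ vertices and average degree at most $d$ has an independent set of size at least $m/(d+1)$.}

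Our high-girth graphs need not be regular, so a folklore greedy argument in the style of Erd\H{o}s and Sachs \cite{ES63} is enough to construct them.

\begin{observation}
\label{obs: girth}
For all integers $D,g\ge 2$ and $k\ge 2D^g$, there is a connected unweighted graph with $k$ vertices, at least $Dk/4$ edges, and girth greater than $g$.
\end{observation}
\begin{proof}
Take an edge-maximal graph on $k$ vertices with maximum degree at most $D$ and no cycle of length at most $g$. Any two vertices of degree less than $D$ are within distance $g-1$, or else we could join them. So there are at most $1+D+\dots+D^{g-1}\le D^g\le k/2$ such vertices, and the degree sum is at least $Dk/2$. Finally, link the components by bridges, which creates no cycle.
\end{proof}

\subsubsection*{Minors and image paths.}

Every SPR solution $H$ of $(G,T)$ has the following two properties:
\begin{itemize}
\item[(i)] $|E(H)|\le |E(G)|$, because deletions and contractions never increase the number of edges;
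\item[(ii)] each edge $(t,t')$ of $H$ has length at least $\dist_G(t,t')$, because $\dist_H(t,t')\ge\dist_G(t,t')$.
\end{itemize}
For each edge $(t,t')$ of $H$ we fix a shortest $t$-$t'$ path in $G$ and, following \cite{CT24}, call it the \emph{image path} of the edge. By (ii), an edge is at least as long as its image path.

\section{Proof of Theorem~\ref{thm: main}}
\label{sec: proof}

Let $k$ be sufficiently large, and set
\[
M=\floor{\sqrt{\frac{\log k}{6\log\log k}}},\qquad g=3M^2,\qquad D=8g^2 .
\]
Since $g\le \log k/(2\log\log k)$, we have $2D\le(\log k)^2$ and hence $2D^g\le(\log k)^{2g}\le k$. So Observation~\ref{obs: girth} gives a connected graph $G'$ with $k$ vertices, $m\ge 2g^2k$ edges of weight $1$, and girth greater than $3M^2$.

To obtain $G$, join each vertex $u$ of $G'$ to a new terminal $t_u$ by an edge of weight $M$, and let $T$ consist of these $k$ terminals.\footnote{Apart from the density of $G'$ and the value of $M$, this is the instance of \cite{CT24}, who point to a similar graph in \cite{CKR05}. Using only (i) and (ii), and using girth to force image paths to cover a given path, are also ideas of \cite{CT24}. A similar girth argument appears in the hopset lower bound of \cite{NS21}.} Note that $G$ has the same cycles as $G'$, and that distinct terminals are at distance at least $2M$ in $G$.

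The next lemma shows that every SPR solution has stretch at least $2M/3=\Omega(\sqrt{\log k/\log\log k})$, which is Theorem~\ref{thm: main}. Like the main lemma of \cite{CT24}, it does not require $H$ to be a minor.

\begin{lemma}
\label{lem: main}
If a weighted graph $H$ on $T$ satisfies (i) and (ii), then some two terminals $t,t'$ have $\dist_G(t,t')\le 3M$ and $\dist_H(t,t')\ge 2M^2$.
\end{lemma}

Call an edge of $H$ \emph{short} if its length is less than $2M^2$. Two distinct edges of $G'$ \emph{conflict} if the image path of some short edge contains both. A set of edges of $G'$ is \emph{conflict-free} if no two of its members conflict. Lemma~\ref{lem: main} is the combination of the following two lemmas.

\begin{lemma}
\label{lem: free}
There is a conflict-free set of $k$ edges.
\end{lemma}
\begin{proof}
The graph $H$ has at most $m+k\le 2m$ edges, and the image path of a short edge has fewer than $g$ edges. So at most $2m\binom g2$ pairs conflict. The graph on vertex set $E(G')$ formed by these pairs has average degree at most $2g(g-1)\le 2g^2-1$. By Tur\'an's theorem, it has an independent set of size at least $m/(2g^2)\ge k$.
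\end{proof}

The second lemma does not depend on our choice of parameters.

\begin{lemma}
\label{lem: cycle}
Let $(G,T)$ be built as above from any integer $M\ge1$ and any connected $k$-vertex graph $G'$ of girth greater than $3M^2$, and let $H$ satisfy (ii). If there is a conflict-free set of $k$ edges, then some two terminals $t,t'$ have $\dist_G(t,t')\le 3M$ and $\dist_H(t,t')\ge 2M^2$.
\end{lemma}
\begin{proof}
As $G'$ has only $k$ vertices, the conflict-free set contains a cycle, and this cycle has more than $3M^2$ edges. Let $P$ be a path formed by $M$ consecutive edges of the cycle, and let $u,v$ be its ends. Then $\dist_G(t_u,t_v)\le 3M$.

Suppose that $H$ has a $t_u$-$t_v$ path of length less than $2M^2$. All of its edges are short, and there are fewer than $M$ of them, since each has length at least $2M$. Each of their image paths contains at most one edge of $P$, so some edge $e$ of $P$ lies on none of them. Concatenating the image paths and dropping the first and last (pendant) edges gives a $u$-$v$ walk in $G$ that avoids $e$ and has length less than $2M^2$. This walk and the two pieces of $P-e$ connect the ends of $e$ without using $e$. Hence $e$ lies on a cycle of length less than $2M^2+M\le 3M^2$, a contradiction.
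\end{proof}

This proves Lemma~\ref{lem: main}, and with it Theorem~\ref{thm: main}.

\section{Removing the $\log\log k$ Factor}
\label{sec: sharp}

The factor $\log\log k$ comes from the large degree of $G'$. If we use the minor structure of $H$, then $2k$ edges already contain a conflict-free set of size $k$. This gives the bound of \cite{CCCZ26}, which is stated there for infinitely many $k$.

\begin{theorem}
\label{thm: sharp}
For every sufficiently large integer $k$, there is an instance $(G,T)$ with $|T|=k$ all of whose SPR solutions have stretch $\Omega(\sqrt{\log k})$.
\end{theorem}

We use the usual description of a minor on $T$. There are disjoint connected \emph{clusters} $B_t\subseteq V(G)$ with $t\in B_t$, such that for each edge $(t,t')$ of $H$, some edge of $G$ joins $B_t$ to $B_{t'}$. When $G$ is connected we may assume that the clusters partition $V(G)$, by repeatedly adding an unassigned vertex to an adjacent cluster.

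The radius bound and the single-crossing property in the proof below are due to \cite{CCCZ26}. We replace their expansion and path-counting steps by a count of the edges in a forest, followed by Lemma~\ref{lem: cycle}. As we recall it, the idea of finding a cycle of inter-cluster edges in a high-girth graph also underlies Filtser's lower bound for super-scattering partitions \cite{Fil20}.

\begin{proof}
Set $M=\floor{\sqrt{\log k}/6}$. Observation~\ref{obs: girth} applies with $D=8$ and $g=10M^2$, and gives a connected $k$-vertex graph $G'$ with at least $2k$ edges and girth greater than $10M^2$. Build $(G,T)$ as before, and suppose that an SPR solution $H$ has stretch less than $2M/3$.

We first show that $\dist_G(u,t)<2M^2$ for every non-terminal $u\in B_t$. This is clear if $t=t_u$. Otherwise $B_{t_u}=\{t_u\}$, so $t$ is the only possible neighbor of $t_u$ in $H$. For any neighbor $v$ of $u$ in $G'$, we then have
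\[
\dist_G(u,t)\le\dist_G(t_u,t)\le\dist_H(t_u,t_v)<\tfrac{2M}{3}\,(2M+1)\le 2M^2 .
\]
The vertices at distance less than $2M^2$ from $t$ induce a tree, since an edge outside their shortest-path tree would close a cycle of length less than $4M^2+M$. So $B_t$ induces a subtree, in which every vertex is joined to $t$ by a path of length less than $2M^2$.

Let $F$ be the set of edges of $G'$ that join different clusters. The other edges of $G'$ form a forest, so $|F|\ge k$. For each edge $(t,t')$ of $H$, there is a $t$-$t'$ path of length less than $4M^2+M\le5M^2$ that runs inside $B_t$, crosses once, and then runs inside $B_{t'}$. Being shorter than half the girth, it is the unique shortest $t$-$t'$ path, so it is the image path. Thus no image path contains two edges of $F$, and $F$ is conflict-free. By Lemma~\ref{lem: cycle} the stretch is at least $2M/3$, a contradiction.
\end{proof}

\end{document}
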